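\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\bo}{\partial\mathcal{O}}
\newcommand{\sph}{S^2_\infty}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\intr}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
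\newtheorem{question}[equation]{Question}

\begin{document}

\title{Transversality from universal circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Minsky and Taylor proved that the boundary of the flow space of a pseudo-Anosov flow is a universal circle for every almost transverse taut foliation, and that each of its gaps is spanned by a finite chain of stable and unstable leaves. We prove the converse for all quasigeodesic pseudo-Anosov flows on closed hyperbolic $3$-manifolds, perfect fits allowed: a taut foliation with such a universal circle is isotopic to one almost transverse to the flow. When the foliation has a compact leaf the condition on gaps is automatic, so almost transversality is decided by the circle action alone.
\end{abstract}
\maketitle

\section{Introduction}

A taut foliation and a pseudo-Anosov flow on a hyperbolic $3$-manifold each make the fundamental group act on a circle. For foliations these are the universal circles of Thurston and Calegari--Dunfield \cite{Thu,CD}, and for flows it is Fenley's ideal boundary of the flow space \cite{Fen12}. Landry, Minsky and Taylor \cite{LMT} proved that when the two structures are almost transverse, the second circle is an instance of the first.

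This article goes in the other direction: we start from the circle and produce the transversality. Throughout, $M$ is a closed oriented hyperbolic $3$-manifold and $G=\pi_1(M)$.

\subsection{Universal circles from flows}

Let $\phi$ be a pseudo-Anosov flow on $M$, with flow space $\orb$ and boundary circle $\bo$. A \emph{slice} is a properly embedded line in a stable or unstable leaf of $\orb$. An arc $(a,b)\subset\bo$ is \emph{spanned by a finite chain} if there are points $a=v_0,v_1,\dots,v_k=b$, in this order along $[a,b]$, such that each pair $v_{i-1},v_i$ is the pair of ends of a slice.

A universal circle for a taut foliation $\FF$ comes with a monotone map onto the ideal boundary $\partial\lambda$ of each leaf $\lambda$ of the lifted foliation (Definition~\ref{def:uc}). The maximal open arcs collapsed by such a map are its \emph{gaps}. Recall that $\FF$ is \emph{almost transverse} to $\phi$ if it is positively transverse to a dynamic blowup of $\phi$.

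\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Construction 3.5]{LMT}}]\label{th:lmt}
If $\FF$ is almost transverse to $\phi$, there are monotone maps $\pi_\lambda\colon\bo\to\partial\lambda$ that make $G\curvearrowright\bo$ a universal circle for $\FF$. The gaps of $\pi_\lambda$ are the arcs spanned by the maximal chains of frontier components of the projection of $\lambda$ to the flow space of the blowup, and these chains are finite.
\end{theorem}

\subsection{Summary of main results}

We show that the two conclusions of Theorem~\ref{th:lmt} characterize almost transversality.

\begin{theorem}[Transversality from universal circles]\label{th:main}
Let $\phi$ be a quasigeodesic pseudo-Anosov flow on $M$ and let $\FF$ be a taut foliation of $M$. The following are equivalent.
\begin{enumerate}
\item $\FF$ is isotopic to a foliation almost transverse to $\phi$.
\item There are monotone maps $m_\lambda\colon\bo\to\partial\lambda$ that make $G\curvearrowright\bo$ a universal circle for $\FF$, and all of whose gaps are spanned by finite chains.
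\end{enumerate}
Moreover, every family $\{m_\lambda\}$ as in \textup{(2)} is the family $\{\pi_\lambda\}$ of an almost transverse position of $\FF$.
\end{theorem}

The quasigeodesic flows include all flows almost transverse to a finite depth foliation \cite{FM}, all Anosov flows on $M$ that are not $\R$-covered \cite{Fen22}, and all flows with no perfect fits \cite{Fen12}. Fenley characterizes them in \cite{Fen16}.

Most of the work is caused by perfect fits. In their presence a leaf can cross an orbit although its monotone map identifies all the stable and unstable endpoints of that orbit. So the position of the leaf cannot be read from the linking of these endpoints, and we recover it from the sphere at infinity instead. Perfect fits are also the reason for the condition on gaps. The endpoints of a gap are always joined by a path of leaves (Lemma~\ref{lem:extension}), but a path with more than one leaf might touch $\bo$ outside the gap. Our second result rules this out for a large class of foliations.

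\begin{theorem}[Removing the condition on gaps]\label{th:compact}
Let $\phi$ be a quasigeodesic pseudo-Anosov flow on $M$ and let $\FF$ be a taut foliation with a compact leaf. Then $\FF$ is isotopic to a foliation almost transverse to $\phi$ if and only if $G\curvearrowright\bo$, with some family of monotone maps, is a universal circle for $\FF$.
\end{theorem}

Combined with \cite{FM}, this gives an answer in terms of circles to the classification problem \cite[Question 1.3]{LMT} for foliations of finite depth.

\begin{corollary}\label{cor:depth}
Let $\FF$ be a taut finite depth foliation of $M$. Up to isotopy, the pseudo-Anosov flows almost transverse to $\FF$ are exactly the quasigeodesic ones whose boundary circle is a universal circle for $\FF$.
\end{corollary}

\subsection{Earlier work and a remaining question}

Theorem~\ref{th:lmt} was preceded by Huang's result for depth one foliations \cite{Hua}. Later work has compared $\bo$ with the Calegari--Dunfield circles \cite{BT}, described its invariant laminations \cite{Bro}, and used it to parametrize the limit sets of leaves \cite{FLT}. Landry and Taylor \cite{LT} used it to prove Mosher's Transverse Finiteness Conjecture. They also showed that a finite depth foliation almost transverse to a flow with no perfect fits has only one minimal universal circle; with \cite{BFM}, this gives Corollary~\ref{cor:depth} for those foliations. All these results begin with an almost transverse pair. For a single closed surface, criteria for almost transversality are given in \cite{LMT2}, and there too perfect fits require an additional hypothesis.

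We borrow the picture of shadows from Fenley \cite{Fen09}, the use of leafwise harmonic measures on a circle bundle from Thurston \cite{Thu}, and the construction of cross sections by averaging from Schwartzman and Fried \cite{Sch,Fri}.

Our results fall short of the strongest conceivable converse in two ways. They do not cover flows that fail to be quasigeodesic, such as skew Anosov flows. They also leave the following open, although Proposition~\ref{prop:auto} settles more cases than Theorem~\ref{th:compact} records.

\begin{question}
Can the condition on gaps be omitted from Theorem~\ref{th:main} for every taut foliation?
\end{question}

\section{Foliations, flows, and spheres}

\subsection{Taut foliations and universal circles}

Our foliations are cooriented, with smooth leaves and continuous tangent planes. \emph{Taut} means that some closed positive transversal meets every leaf. Let $\LL$ be the leaf space of the lift of $\FF$ to $\wt M=\mathbb H^3$. Each $\lambda\in\LL$ is a properly embedded plane, with open sides $\lambda^+$ and $\lambda^-$. We write $\lambda<\mu$ if a positive transversal runs from $\lambda$ to $\mu$, and speak of \emph{comparable} leaves accordingly. We use two standard facts.
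\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For all $\lambda,\mu$ there is $g\in G$ with $\lambda<g\mu$.
\item\label{L2} If $\lambda,\mu$ are incomparable, then $\lambda^+\cap\mu^+=\emptyset$, or $\lambda^-\cap\mu^-=\emptyset$, or, up to exchanging them, some leaf $\nu$ satisfies $\lambda^-\cap\nu^-=\emptyset=\mu^+\cap\nu^+$.
\end{enumerate}

Fix a leafwise hyperbolic metric \cite{Can}. The circles $\partial\lambda$ form a bundle $E_\infty\to\LL$, which over any transversal is identified with the unit tangent bundle of the foliation. A map of oriented circles is \emph{monotone} if it is continuous, of degree one, and has connected point preimages. Its \emph{core}, the complement of its gaps, is a perfect set.

\begin{definition}\label{def:uc}
A faithful action of $G$ on an oriented circle $S$, together with monotone maps $m_\lambda\colon S\to\partial\lambda$, is a \emph{universal circle} for $\FF$ if
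\begin{enumerate}
\item the map $\LL\times S\to E_\infty$, $(\lambda,t)\mapsto m_\lambda(t)$, is continuous;
\item $m_{g\lambda}\circ g=g\circ m_\lambda$ for all $g$ and $\lambda$;
\item for incomparable $\lambda,\mu$, the core of $m_\mu$ lies in the closure of one gap of $m_\lambda$.
\end{enumerate}
\end{definition}

We denote the core of $m_\lambda$ by $C_\lambda$. By (3), leaves with linked cores are comparable.

\subsection{The flow space}

From now on $\phi$ is a quasigeodesic pseudo-Anosov flow, $\Theta\colon\wt M\to\orb$ is the projection to its flow space, and $\ol\orb=\orb\cup\bo$. We orient $\orb$ and the leaves of $\FF$ so that the flow direction and the coorientation, respectively, complete them to the orientation of $M$. Maps $m_\lambda$ of degree $-1$ are accommodated by reversing the coorientation. Reversing both the flow and the coorientation exchanges stable with unstable, so each statement below has a symmetric version, which we use freely.

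The leaves through $p\in\orb$ are $s(p)$ and $u(p)$, and their prongs at $p$ cut $\orb$ into \emph{quadrants}. The orbit $p$ has distinct forward and backward endpoints $p^+,p^-\in\sph$. They depend only on $s(p)$ and $u(p)$ respectively, so we also write $s^+$ and $u^-$. A stable or unstable \emph{half-plane} is the closure in $\orb$ of one side of a slice, and its \emph{arc} is the open arc of $\bo$ on that side. A leaf \emph{separates} a subset of $\bo$ if that set meets at least two of its complementary open arcs.

If $p$ is periodic, a \emph{forward element} for $p$ is a $g\in G$ that fixes $p$ and its prongs and translates the orbit forward. Such a $g$ contracts $u(p)$ toward $p$ and expands $s(p)$. A regular periodic point is \emph{plain} if its two leaves share no ideal point with any other leaf; we call these leaves \emph{plain} too. A forward element for a plain point $p$ has four fixed points on $\bo$: the ends of $s(p)$ attract and those of $u(p)$ repel. We need the following facts.
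\begin{enumerate}[label=(P\arabic*)]
\item The flow is transitive \cite{Mos92}. A stable and an unstable leaf meet at most once.
\item\label{P2} Half-planes whose arcs shrink to a point converge to that point. A point of $\bo$ that is not an end of a stable leaf has a neighborhood basis of stable half-planes \cite[\S3]{Fen12}.
\item\label{P3} Branching leaves, meaning leaves nonseparated from another leaf, are periodic and so countable in number \cite{Fen99}. The ends of leaves vary continuously at a regular nonbranching leaf \cite[\S6.3]{LMT}.
\item\label{P4} Plain points are dense, and every open arc contains both ends of a plain leaf. This holds because a quasigeodesic flow is not $\R$-covered; see \cite[Lemma 2.30]{BFM} and \cite[\S\S6.2--6.4]{LMT}.
\end{enumerate}

\subsection{The sphere at infinity}

Let $\Sigma=\orb^+\cup\bo\cup\orb^-$ be the double of $\ol\orb$. It compactifies $\wt M\cong\orb\times\R$ to a ball, with $\orb^\pm$ at time $\pm\infty$. The next theorem is due to Fenley \cite[\S\S6--8]{Fen16}, and the map $e$ also to Frankel \cite{Fra}; see \cite{FLT} for a summary.

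\begin{theorem}\label{th:sphere}
The identity of $\wt M$ extends continuously by an equivariant map $E\colon\Sigma\to\sph$, which sends the copy of $p$ in $\orb^\pm$ to $p^\pm$. Each fiber of $E$ is either a point of $\bo$ or a connected union of finitely many closures of stable leaves in $\orb^+$ and unstable leaves in $\orb^-$.
\end{theorem}

Thus $E$ has degree one, and $e=E|_{\bo}$ is surjective and finite-to-one. The fiber $T(\zeta)=E^{-1}(\zeta)$ is a finite tree, since a cycle in it would make $\zeta$ a cut point of $\sph$. It projects injectively to $\ol\orb$ because $p^+\ne p^-$, and we often identify it with its projection. The trees vary upper semicontinuously, and if $y_n\to\zeta$ then $\Theta(y_n)$ accumulates only on $T(\zeta)$.

Call $\zeta$ \emph{folded} if $T(\zeta)$ contains two leaves of one foliation that are joined in $\orb$ by a nonsingular segment of the other.

\begin{lemma}\label{lem:folded}
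Only countably many points are folded.
\end{lemma}

\begin{proof}
Let $s_1,s_2\subset T(\zeta)$ be two such leaves, say stable. Discarding countably many $\zeta$, we may assume they are regular. Take a maximal interval of nonsingular unstable segments joining them, and follow the two endpoints of the segments toward one end of this interval. If one endpoint converged to $q\in\orb$ and the other to $\bo$, we would get $q^-=\zeta=q^+$. If both converge to $\bo$, the segments accumulate in $\orb^-\cup\bo$ on a connected part of $T(\zeta)$ joining an end of $s_1$ to an end of $s_2$. This cannot happen at both ends, since $T(\zeta)$ has no cycle. So at one end the endpoints converge to points $q_i\in s_i$. They satisfy $q_1^\pm=q_2^\pm$, and by maximality they are not joined by a nonsingular unstable segment.

The orbits $q_1,q_2$ are at finite Hausdorff distance. Choose $y_n\to\zeta$ on the first, and $g_n\in G$ with $g_ny_n$ bounded. After passing to a subsequence, $g_nq_i$ lies in a fixed rectangle $R_i$ with singular points at most at its corners.

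Suppose that for both $i$ the leaves $g_nu(q_i)$ are pairwise distinct. For large $n$ there are regular unstable leaves that cross both rectangles and pass arbitrarily near $g_nq_1$ and $g_nq_2$. Take three large indices, and let $n$ be the middle one in the order across $R_1$. Two such regular leaves, for the outer indices, cobound a quadrilateral with stable segments in $R_1$ and $R_2$. By an index count this quadrilateral is a nonsingular product. Hence $g_nq_1$ and $g_nq_2$ are joined by a nonsingular unstable segment, a contradiction.

So for some $i$ the leaf $g_nu(q_i)$ is constant along a subsequence. Then $\zeta$ is a limit point of the stabilizer of $u(q_i)$, which is cyclic. There are countably many such points.
\end{proof}

\section{Measures and limit sets}

From here through Section~\ref{sec:compact}, we assume that maps $m_\lambda$ make $\bo$ a universal circle for $\FF$. No condition on gaps is imposed until Section~\ref{sec:shadows}.

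For $y$ in a leaf $\lambda$, let $\omega_y$ be the pullback by $m_\lambda$ of the visual probability measure on $\partial\lambda$ seen from $y$. It has no atoms and its support is $C_\lambda$. The family is equivariant, and $\omega_y([a,b])$ is continuous in $y$ and in the distinct points $a,b$. In particular, if $\lambda_n\to\lambda$ then each point of $C_\lambda$ is a limit of points of $C_{\lambda_n}$.

\begin{lemma}\label{lem:conc}
If $y_n\to\zeta\in\sph$, then every weak limit of $\omega_{y_n}$ is supported on $e^{-1}(\zeta)$.
\end{lemma}

\begin{proof}
After passing to a subsequence, $y_n=g_ny_n'$ with $y_n'\to y\in\wt M$, and $g_n$ converges to $\zeta$ locally uniformly off one point of $\sph$. Since $e$ is finite-to-one, $e_*\omega_y$ has no atoms. Hence $e_*\omega_{y_n}=(g_n)_*e_*\omega_{y'_n}$ converges to the point mass at $\zeta$.
\end{proof}

For the maps $\pi_\lambda$, the next lemma is the main theorem of \cite{FLT}.

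\begin{lemma}\label{lem:extension}
The endpoints of each gap of $m_\lambda$ have the same image under $e$. The map $e_\lambda\colon\partial\lambda\to\sph$ induced by $e|_{C_\lambda}$ continuously extends the inclusion of $\lambda$ in $\wt M$.
\end{lemma}

\begin{proof}
Let $m_\lambda^{-1}(\eta)=[a,b]$, possibly with $a=b$, and let $y_n\to\eta$ in $\lambda$. The $y_n$ leave every compact subset of $\wt M$, and weak limits of $\omega_{y_n}$ are supported on $\{a,b\}$. If the $y_n$ lie on a geodesic ray, the limit is $\frac12(\delta_a+\delta_b)$. Lemma~\ref{lem:conc} gives $e(a)=e(b)$, and then $y_n\to e(a)$ in general.
\end{proof}

So the limit set of $\lambda$ is $\Lambda_\lambda=e(C_\lambda)$. Its complement is the disjoint union of the open sets $U^+_\lambda$ and $U^-_\lambda$ of points near which $\wt M$ lies in $\lambda^+$ or $\lambda^-$. An inclusion between sides of two leaves gives the same inclusion between these sets. By \ref{L1}, whether $U_\lambda^+$ is empty does not depend on $\lambda$, and likewise for $U^-_\lambda$.

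The winding number of a loop in an oriented sphere is a function on its complement, defined up to a constant. Intersecting paths with the disk $\lambda\cup\partial\lambda$ shows that
\begin{equation}\label{eq:wind}
\text{the winding number of $e_\lambda$ is $1$ on $U^+_\lambda$ and $0$ on $U_\lambda^-$.}
\end{equation}

\section{Periodic orbits and orientation}

Let $p$ be periodic, with forward element $g$. Choose four prongs at $p$. They cut $\ol\orb$ into four sectors, with open arcs $I_1,\dots,I_4$ in cyclic order. Call a leaf $\lambda$ \emph{central} if $C_\lambda$ is not contained in the closure of two adjacent arcs. For regular $p$, this means that $s(p)$ and $u(p)$ both separate $C_\lambda$.

\begin{proposition}\label{prop:orient}
Central leaves exist. If they form an interval $J\subset\LL$ and each of their cores meets all four arcs, then $g\lambda>\lambda$ for all $\lambda\in J$.
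\end{proposition}

\begin{proof}
Let $\square\subset\mathbb C$ be the square with vertices $i^k$, and define a $g$-invariant map
\[
\beta\colon\wt M\to\square,\qquad \beta(y)=\sum_{k=1}^4\omega_y(I_k)\,i^k .
\]
It sends noncentral leaves into $\partial\square$. Identify $\ol\orb$ with the unit disk, preserving orientation, so that the $k$th sector becomes the quarter disk centered on the direction $i^k$.

Suppose $\zeta\neq p^\pm$ and $T(\zeta)$ meets all four sectors. Then it crosses three consecutive prongs at $p$. The leaves crossing the outer two are joined by a nonsingular segment running alongside those prongs, so $\zeta$ is folded. By Lemma~\ref{lem:folded}, there is a circle $c\subset\sph$ separating $p^+$ from $p^-$ such that each $T(\zeta)$ with $\zeta\in c$ meets at most three sectors. These sectors are consecutive, and their directions form a proper arc $\alpha(\zeta)$ of the unit circle.

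\emph{Claim. If $\beta(y)$ approaches $\partial\square$ as $y$ approaches $c$, then $\beta$ and $\Theta$ have the same winding number about $0$ along a loop $c'\subset\wt M$ close to $c$.}

For $y$ near $\zeta\in c$, the point $\Theta(y)$ is near $T(\zeta)$, so its direction lies in $\alpha(\zeta)$. The point $\beta(y)$ is near $\partial\square$, and by Lemma~\ref{lem:conc} it is near the convex hull of the vertices in $\alpha(\zeta)$. So its direction lies in $\alpha(\zeta)$ too. Measure the angle from $\Theta(y)$ to $\beta(y)$ inside $\alpha(\zeta)$. Since $\alpha(\zeta')\subset\alpha(\zeta)$ for $\zeta'$ near $\zeta$, these measurements define one continuous real function near $c$. This proves the claim.

Along $c'$ the map $\Theta$ winds once. If no leaf were central, $\beta$ would map the simply connected space $\wt M$ to $\partial\square$, contradicting the claim.

Now assume the hypotheses of the second statement. On $\lambda\in J$, the coordinates $\omega_y(I_1\cup I_2)$ and $\omega_y(I_2\cup I_3)$ are monotone functions of the signed distances to two crossing geodesics. So $\beta$ maps $\lambda$ onto $\intr\square$ by an orientation-preserving homeomorphism. No leaf of $J$ is fixed by $g$, since $g$ would fix four points of its boundary. Hence $J/\langle g\rangle$ is compact, and preimages of compact subsets of $\intr\square$ are compact modulo $g$. So the claim applies.

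The set $Z=\beta^{-1}(0)$ is a $g$-invariant line crossing each leaf of $J$ once. Orient it by the coorientation of $\FF$. The claim says that $Z$ and the orbit $p$ have the same linking number with $c$. So $Z$ runs from $p^-$ to $p^+$, and $g$ translates it upward.
\end{proof}

\section{Caps and shadows}\label{sec:shadows}

In Sections~\ref{sec:shadows}--\ref{sec:build} we assume that every gap is spanned by a finite chain.

The shortest chain spanning a gap is the arc joining its endpoints in their tree. So it is unique, and passes through each point at most once. Each slice of this chain bounds a half-plane whose arc lies in the gap, which we call a \emph{cap} of $\lambda$. Let $A_\lambda$ be the union of the stable caps and $B_\lambda$ the union of the unstable caps. The \emph{shadow} of $\lambda$ is
\[
\Omega_\lambda=\orb\ss(A_\lambda\cup B_\lambda).
\]
The arcs of distinct caps are disjoint. So the caps are locally finite by \ref{P2}, and two of them are disjoint or meet in one singular point. In the latter case they belong to different gaps. Thus $\Omega_\lambda$ is open and nonempty.

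A stable cap contains every nonsingular stable segment that it meets. Consider a plain stable leaf meeting $\Omega_\lambda$. Toward each of its ends, either it enters an unstable cap and ends in a gap, or it stays in $\Omega_\lambda$ and ends at a two-sided limit point of $C_\lambda$.

\subsection{Caps lie on the expected side}

\begin{proposition}\label{prop:sides}
For plain leaves $s$ and $u$,
\[
s\subset\intr A_\lambda\ \Rightarrow\ s^+\in U_\lambda^-\ \Rightarrow\ s\subset A_\lambda,
\qquad
u\subset\intr B_\lambda\ \Rightarrow\ u^-\in U_\lambda^+\ \Rightarrow\ u\subset B_\lambda.
\]
\end{proposition}

\begin{proof}
Form a loop $\gamma$ in $\Sigma$ from $\bo$ by replacing the arc of each cap with its boundary slice, drawn in $\orb^+$ if stable and in $\orb^-$ if unstable. It is continuous by \ref{P2}, and $E\circ\gamma=e_\lambda\circ m_\lambda$. It bounds the region $\Sigma^+$ consisting of $\orb^+\ss A_\lambda$ and the copy of $B_\lambda$ in $\orb^-$. Since $E$ has degree one and connected fibers, the winding number of $e_\lambda$ at $\zeta\notin\Lambda_\lambda$ is, up to a constant, $1$ if $T(\zeta)$ lies in $\Sigma^+$ and $0$ otherwise.

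Each such tree meets the arc of a cap, and each cap contains a plain leaf. So both values occur exactly when $\lambda$ has caps of both kinds. In that case \eqref{eq:wind} gives the proposition for $\lambda$.

Otherwise one of $U_\lambda^\pm$ is empty. By symmetry, suppose that $U^+_\lambda=\emptyset$. This then holds for all leaves, and no leaf has caps of both kinds. It suffices to show that there are no unstable caps. Indeed, a plain stable leaf not contained in $A_\lambda$ will then end in the core, and the implications follow.

\emph{Step 1: every open arc $I$ meeting a core $C_\mu$ contains $e^{-1}(\zeta)$ for some $\zeta\in\Lambda_\mu$.} Suppose not. Choose $y_n\in\mu$ with $\omega_{y_n}(I)\to1$, and $g_n\in G$ with $g_ny_n\to y$, in a leaf $\nu$. The arcs $g_n(\bo\ss I)$ subconverge to a closed arc or point $X$ with $\omega_y(X)=0$. So $X$ contains at most two points of $C_\nu$. Since $e(g_nC_\mu)\subset e(g_n(\bo\ss I))$, we get $e(C_\nu)\subset e(X)$. But $\nu$ has caps of at most one kind, so infinitely many plain leaves have both ends in $C_\nu$. One of them has neither end in $X$, a contradiction.

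\emph{Step 2: if $\nu<\mu$ then $C_\mu\subset C_\nu$.} Otherwise apply Step 1 to a gap of $m_\nu$. It yields a point of $\Lambda_\mu$ outside $\Lambda_\nu$, hence in $U_\nu^-\subset U_\mu^-$, which is absurd.

\emph{Step 3.} Suppose $\mu$ has an unstable cap. Choose a plain $p\in\Omega_\mu$ such that $s(p)$ enters it, and let $g$ be a forward element. If $p\in\Omega_\nu$, then one leaf through $p$ has both ends at two-sided limit points of $C_\nu$, so $C_\nu$ meets the arcs of all four quadrants. If $p\notin\Omega_\nu$, then $\nu$ is not central. The central leaves therefore form an open, totally ordered set, and it is an interval by Step 2. Proposition~\ref{prop:orient} gives $g\mu>\mu$, so $g^nC_\mu\subset C_\mu$ for all $n>0$. But $g^nC_\mu$ accumulates on both ends of $s(p)$, and one of these lies in a gap of $m_\mu$. This contradiction finishes the proof.
\end{proof}

Since plain leaves are dense, we obtain the following.

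\begin{corollary}\label{cor:mono}
If $\lambda<\mu$, then $A_\lambda\subset A_\mu$ and $B_\mu\subset B_\lambda$. Hence $\Omega_\lambda\cap\Omega_\mu\subset\Omega_\nu$ whenever $\lambda<\nu<\mu$.
\end{corollary}

\subsection{Incomparable leaves}

\begin{lemma}\label{lem:opposite}
If $\lambda^+\cap\nu^+=\emptyset$, then $\Omega_\lambda\subset A_\nu$. If $\lambda^-\cap\nu^-=\emptyset$, then $\Omega_\lambda\subset B_\nu$. Leaves whose shadows meet are comparable.
\end{lemma}

\begin{proof}
Suppose that $\lambda^+\cap\nu^+=\emptyset$ and that the open set $V=\Omega_\lambda\ss A_\nu$ is nonempty. Let $s$ be any plain stable leaf meeting $V$. By Proposition~\ref{prop:sides}, $s^+\notin U^-_\lambda\cup U^-_\nu$. As $U^+_\lambda\subset U^-_\nu$ and $U^+_\nu\subset U^-_\lambda$, it follows that $s^+\in\Lambda_\lambda\cap\Lambda_\nu$. Since $s$ bounds no cap of either leaf, it has an end $t$ that is a two-sided limit point of $C_\lambda$, and an end $t'$ that is one of $C_\nu$. The two cores are unlinked, so $t'$ lies in a gap of $m_\lambda$. Thus $s$ separates both cores and meets $B_\lambda$.

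The ray of $s$ from $V$ to $t$ stays in $V$. The unstable leaves crossing it shrink to $t$, by upper semicontinuity of trees. So there is a plain $p\in V$ such that $u(p)$ separates $C_\lambda$. The previous paragraph applies to $s(p)$.

Let $g$ be a forward element for $p$. The sets $g^nC_\lambda$ accumulate on both ends of $s(p)$, so for large $n$ they link both $C_\lambda$ and $C_\nu$. Then $g^n\lambda$ is comparable to both $\lambda$ and $\nu$, which forces $g^n\lambda<\lambda$. By Corollary~\ref{cor:mono}, $g^{-n}B_\lambda\subset B_\lambda$. But $B_\lambda$ contains a point of $s(p)$, whose images under $g^{-n}$ converge to $p\in\Omega_\lambda$. This is a contradiction.

The second statement is symmetric. The third follows from the first two and \ref{L2}, since $A_\nu\cap B_\nu$ consists of singular points.
\end{proof}

\subsection{Limits of leaves}

\begin{lemma}\label{lem:limit}
Let $\nu_1<\nu_2<\cdots$, and let $H$ be an unstable half-plane contained in every $B_{\nu_n}$. Then $(\nu_n)$ has a limit $\lambda'$ with $H\subset B_{\lambda'}$, and $H$ misses the shadow of every limit of $(\nu_n)$.
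\end{lemma}

\begin{proof}
Each $\nu_n$ has a single cap containing $H$, so its core misses the arc $I$ of $H$. Let $u\subset\intr H$ be a plain leaf. By Lemma~\ref{lem:conc}, there is an open half-space $N\subset\wt M$ around $u^-$ on which $\omega_y(I)>0$. It misses every $\nu_n$, and $u^-\in U^+_{\nu_n}$, so $N$ misses $\bigcup_n\nu_n^-$. Therefore $N$ lies on the positive side of a frontier leaf $\lambda'$ of this union. This leaf is a limit of $(\nu_n)$, and $u\subset B_{\lambda'}$ by Proposition~\ref{prop:sides}.

If $H$ met the shadow of a limit $\lambda$, we could choose $u$ to meet $\Omega_\lambda$. Then $\lambda'\ne\lambda$, so these two limits have disjoint positive sides. Lemma~\ref{lem:opposite} gives $\Omega_\lambda\subset A_{\lambda'}$, contradicting $u\subset B_{\lambda'}$. This proves the last assertion. In particular $H$ misses $\Omega_{\lambda'}$, so it lies in a single cap of $\lambda'$. That cap contains $u$, so it is unstable.
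\end{proof}

\begin{corollary}\label{cor:open}
The set $\{(p,\lambda): p\in\Omega_\lambda\}$ is open in $\orb\times\LL$.
\end{corollary}

\begin{proof}
Let $p\in\Omega_\lambda$, and let $\nu_n$ increase to $\lambda$. Every unstable half-plane containing $p$ contains one of the finitely many that contain $p$ and are bounded by a slice of $u(p)$. So if $p\in B_{\nu_n}$ for all $n$, one such half-plane lies in every $B_{\nu_n}$, contrary to Lemma~\ref{lem:limit}. Hence $p\in\Omega_\nu$ for some $\nu<\lambda$, and symmetrically $p\in\Omega_\mu$ for some $\mu>\lambda$. Now apply Corollary~\ref{cor:mono}.
\end{proof}

\section{The dynamic blowup}

\subsection{Shadows near a periodic point}

Fix a periodic point $p$ with forward element $g$, and regard its quadrants as the vertices of a polygon. Let $\QQ(\lambda)$ be the set of open quadrants whose points near $p$ all lie in $\Omega_\lambda$. It is empty exactly when $p$ is interior to a cap. Otherwise, the quadrants between two consecutive members of $\QQ(\lambda)$, if there are any, form one cap with $p$ on its boundary. They are even in number, so $|\QQ(\lambda)|$ is even.

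For a set $\Pi$ of at least four quadrants, put $J_\Pi=\{\nu:\Pi\subset\QQ(\nu)\}$.

\begin{lemma}\label{lem:vertex}
If $J_\Pi$ is nonempty, then it is an open interval on which $g$ has no fixed point and $\QQ$ is constant. If $\nu\in J_\Pi$ and $g\nu\le\nu$, then $C_\nu$ meets the arc of every quadrant in $\Pi$.
\end{lemma}

\begin{proof}
The set $J_\Pi$ is totally ordered by Lemma~\ref{lem:opposite} and convex by Corollary~\ref{cor:mono}. A cap containing $p$ in its interior covers all quadrants but two adjacent ones, and a cap with $p$ on its boundary is a union of quadrants. So $\nu\in J_\Pi$ as soon as $\Omega_\nu$ meets each quadrant in $\Pi$. This is an open condition by Corollary~\ref{cor:open}.

Suppose $g\nu\le\nu$, so that $gA_\nu\subset A_\nu$ and $g^{-1}B_\nu\subset B_\nu$. Let $Q\in\Pi$. If a prong bounding $Q$ entered the interior of a cap, the boundary of that cap would cross the prong. Iterating $g^{\pm1}$ would then put points of $Q$ arbitrarily near $p$ in $A_\nu\cup B_\nu$. So neither prong ends in the arc of a cap. If the arc of $Q$ missed $C_\nu$, the two ends would be vertices of the same chain, giving $p^+=p^-$. This proves the second statement.

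It follows that $g\nu\ne\nu$, since otherwise $g$ would fix four points of $\partial\nu$. Finally, for any $\nu\in J_\Pi$ the interval $J_{\QQ(\nu)}\subset J_\Pi$ is nonempty and $g$-invariant, so it is all of $J_\Pi$. Hence $\QQ$ is constant.
\end{proof}

A \emph{diagonal} of $\lambda$ at $p$ is a pair of nonadjacent quadrants that are consecutive in $\QQ(\lambda)$.

\begin{lemma}\label{lem:cross}
No two diagonals at $p$ cross.
\end{lemma}

\begin{proof}
Suppose that a diagonal $\{Q_1,Q_3\}$ of $\lambda$ crosses a diagonal $\{Q_2,Q_4\}$ of $\mu$. Then $\QQ(\lambda)\ne\QQ(\mu)$.

We first show that $\lambda$ and $\mu$ are comparable. By Lemma~\ref{lem:opposite} we may assume that their shadows are disjoint. Then $Q_2$ and $Q_4$ lie in distinct caps $H,H'$ of $\lambda$ at $p$. The two quadrants flanking $H$ belong to $\QQ(\lambda)$ and are separated by $Q_2$ and $Q_4$. So they lie in distinct caps of $\mu$ at $p$, and these belong to different gaps. Hence $m_\mu$ is nonconstant on the arc of $H$, and likewise on that of $H'$. Thus $C_\mu$ meets two gaps of $m_\lambda$, and the leaves are comparable. Say $\lambda<\mu$.

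For $\nu\in[\lambda,\mu]$, the set $\QQ(\nu)$ contains two nonadjacent quadrants. Otherwise one cap of $\nu$ would cover all but two adjacent quadrants near $p$, and so would $A_\mu$ or $B_\lambda$. By Lemma~\ref{lem:vertex}, $\QQ$ is locally constant where $|\QQ|\geq4$. So some $\nu\in[\lambda,\mu]$ has $|\QQ(\nu)|=2$. This leaf has a stable cap on one side of its diagonal and an unstable cap on the other. By Corollary~\ref{cor:mono}, $\QQ(\mu)$ avoids the first and $\QQ(\lambda)$ avoids the second. So the two given diagonals do not cross.
\end{proof}

\begin{construction}[The blowup]
At each singular point $p$, the diagonals of all leaves subdivide the polygon of quadrants. Let $T_p$ be the dual planar tree, with the prongs attached at its vertices. Each quadrant is then bounded by a path running from its stable prong through $T_p$ to its unstable prong. A diagonal joins quadrants of opposite parity, so the two paths through an edge orient it in the same way. Edges and prongs therefore alternate between incoming and outgoing around each vertex.

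These trees are equivariant, so they specify a dynamic blowup $\phi^\sharp$; see \cite{Mos96} or \cite[\S3]{LMT2}. Its flow space $\orb^\sharp$ is obtained by replacing each $p$ with $T_p$. An orbit in an edge or stable prong converges forward to the closed orbit of the vertex to which that edge or prong points.

For a half-plane $H$, let $H^\sharp$ be the closure of the preimage of $\intr H$ in $\orb^\sharp$. Suppose $H$ is a cap with a singular point $p$ on its boundary. Its flanking quadrants share an edge or a prong $\epsilon$, and $H^\sharp\cap T_p$ is the subtree on the $H$ side of $\epsilon$. So for the caps $H$ of a given leaf $\lambda$, the sets $H^\sharp$ are pairwise disjoint half-planes bounded by slices. Let $A^\sharp_\lambda$ and $B^\sharp_\lambda$ be the unions of the stable and the unstable ones, and let $\Omega^\sharp_\lambda$ be the complement of all of them. It is open and connected.
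\end{construction}

For a stable cap, $\epsilon$ points out of $H^\sharp$. Hence
\begin{equation}\label{eq:upstream}
\text{if $A^\sharp_\lambda$ contains a point of $T_p$, it contains all edges and prongs upstream of it.}
\end{equation}

\subsection{The leaves met by an orbit}

For $x\in\orb^\sharp$ put $J_x=\{\lambda:x\in\Omega^\sharp_\lambda\}$, and let $\mathcal N=\{(x,\lambda):\lambda\in J_x\}$.

\begin{proposition}\label{prop:N}
The set $\mathcal N$ is open in $\orb^\sharp\times\LL$, and each $J_x$ is a nonempty open interval.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:mono} and Lemma~\ref{lem:opposite} show that $J_x$ is convex and totally ordered.

Suppose $\nu_n$ is increasing and $x\in B^\sharp_{\nu_n}$ for all $n$. As in Corollary~\ref{cor:open}, there is a single half-plane $H$, contained in every $B_{\nu_n}$, with $x\in H^\sharp$. So by Lemma~\ref{lem:limit}, some limit $\lambda'$ has $x\in B^\sharp_{\lambda'}$, and no limit lies in $J_x$. The proof of Corollary~\ref{cor:open} now shows that $\mathcal N$ is open.

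Suppose $J_x=\emptyset$. There is a stable ray $r\subset\orb$ such that $x\in A^\sharp_\lambda$ implies $r\subset A_\lambda$. If $x$ is in a tree, take a prong upstream of it and use \eqref{eq:upstream}. Otherwise take a nonsingular ray from $x$. By transitivity $r$ contains an orbit that is dense in backward time, so $r$ meets some shadow $\Omega_{\lambda_1}$. Then $x\notin A^\sharp_{\lambda_1}$, and so $x\in B^\sharp_{\lambda_1}$.

By the second paragraph and Zorn's lemma, there is a maximal $\lambda\ge\lambda_1$ with $x\in B^\sharp_\lambda$. Let $\nu_n$ decrease to $\lambda$. Then $x\in A^\sharp_{\nu_n}$ for all $n$, so some limit $\lambda''$ has $x\in A^\sharp_{\lambda''}$. Since $\lambda''\neq\lambda$, the negative side of $\lambda''$ misses $\lambda^-$, which contains $\lambda_1^-$. Lemma~\ref{lem:opposite} gives $\Omega_{\lambda_1}\subset B_{\lambda''}$. But $\Omega_{\lambda_1}$ contains a subarc of $r\subset A_{\lambda''}$, a contradiction.
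\end{proof}

\begin{proposition}\label{prop:positive}
If $g\ne1$ fixes $x\in\orb^\sharp$ and translates its orbit forward, then $g\lambda>\lambda$ for all $\lambda\in J_x$.
\end{proposition}

\begin{proof}
Passing to a power, we may assume that $g$ is a forward element for the image $p$ of $x$ in $\orb$. The point $x$ is a regular point or a vertex of $T_p$. Let $\Pi$ be the set of quadrants adjacent to it. Then $J_x=J_\Pi$. Moreover, if $\lambda\notin J_x$, the quadrants not covered by the cap containing $x$ lie between two consecutive members of $\Pi$, inclusive.

By Lemma~\ref{lem:vertex}, the alternative to the proposition is that $g\lambda<\lambda$ throughout $J_x$. In that case the core of each leaf in $J_x$ meets the arc of every quadrant in $\Pi$. Choose four prongs lying between four different pairs of consecutive members of $\Pi$. With respect to these prongs, the central leaves are exactly those in $J_x$, and their cores meet all four arcs. Proposition~\ref{prop:orient} gives a contradiction.
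\end{proof}

\section{Building the transverse foliation}\label{sec:build}

Let $\Theta^\sharp\colon\wt M\to\orb^\sharp$ be the projection along $\phi^\sharp$, and define
\[
Y=\{(y,\lambda)\in\wt M\times\LL:\lambda\in J_{\Theta^\sharp(y)}\}/G,\qquad \Phi^t(y,\lambda)=((\phi^\sharp)^ty,\lambda).
\]
By Proposition~\ref{prop:N}, the projection $Y\to M$ has local product charts and its fibers are open intervals. There is a function $\theta\colon Y\to\R$, increasing on fibers, that identifies $Y$ with $M\times\R$. To see this, take countably many product charts. For each, multiply a bump function on the base by a function on the fibers that increases strictly in the chart and is constant above and below it. A weighted sum of these embeds $Y$ in $M\times\R$ as an open set with interval fibers, which we rescale to $\R$.

The flow $\Phi$ preserves the order on fibers. We will find a cross section for it.

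\subsection{Every orbit escapes}

\begin{lemma}\label{lem:escape}
The function $\theta$ is unbounded below on every forward orbit of $\Phi$, and unbounded above on every backward orbit.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is bounded below on the forward orbit of $(y,\lambda)$, and let $x=\Theta^\sharp(y)$.

\emph{Case 1: the orbit of $y$ converges to that of a vertex $v$ of some $T_p$.} Let $g$ be a forward element for $p$. The lower bound gives $\nu\in J_v$ with $g^{-n}\lambda>\nu$ for all large $n$. By Proposition~\ref{prop:positive}, $\lambda$ lies above all of $J_v$, so $v\in A^\sharp_\lambda$. Then $x\in A_\lambda^\sharp$ by \eqref{eq:upstream}, a contradiction.

\emph{Case 2: otherwise.} Then $x$ lies in no tree. The forward orbit of $y$ accumulates in $M$ on a point $y_\infty$, off the singular orbits and their blowups, which either is recurrent or falls under Case 1. Indeed, if the limit set meets a singular orbit or its blowup, then it meets an incoming stable prong. If not, we take a point in a minimal set.

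Lift $y_\infty$ to $\wt M$. Choose a small transverse rectangle $D$ around it, with projection $R\subset\orb$, and a leaf $\nu$ such that $R\subset\Omega_\nu$ and $\theta(\cdot,\nu)$ is less than our lower bound on $D$. Let $D_0\subset\intr D$ be a smaller rectangle around $y_\infty$.

There is $T_0$ such that, if an orbit runs from $D_0$ to $hD_0$ in time at least $T_0$, then $hR$ crosses $R$. As in the closing lemma, $h$ then fixes a point of $R$ and translates its orbit forward. By Proposition~\ref{prop:positive},
\begin{equation}\label{eq:closing}
h\kappa>\kappa\quad\text{for every leaf $\kappa$ with $R\subset\Omega_\kappa$.}
\end{equation}

To each visit of the orbit of $y$ to a translate $gD_0$, assign the leaf $\kappa=g^{-1}\lambda$. Then $\kappa>\nu$, so $B_\kappa$ misses $R$. For late visits, every stable segment across $gR$ passes close to $x$ and so meets $\Omega_\lambda$. Hence $A_\kappa$ misses $R$ as well, and $R\subset\Omega_\kappa$.

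By \eqref{eq:closing}, the assigned leaf strictly decreases from one late visit to any other that is at least $T_0$ later. So these leaves converge from above to some $\kappa_\infty\ge\nu$, and $R\subset\Omega_{\kappa_\infty}$. The point $(y_\infty,\kappa_\infty)$ is in the forward limit set of $(y,\lambda)$, so $\theta$ is bounded below on its orbit too. Case 1 shows that $y_\infty$ must be recurrent.

Let the orbit of $y_\infty$ reach the interior of $hD_0$ at a time greater than $T_0$. Visits of $y$ close to $y_\infty$ are followed by visits whose assigned leaves converge to $h^{-1}\kappa_\infty$. By \eqref{eq:closing} this leaf is strictly below $\kappa_\infty$, a contradiction. The statement for backward orbits is symmetric.
\end{proof}

\begin{lemma}\label{lem:uniform}
For each $C>0$ there is $T$ such that $|\theta(\xi)|\le C$ and $t\ge T$ imply $\theta(\Phi^t\xi)<-C$ and $\theta(\Phi^{-t}\xi)>C$.
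\end{lemma}

\begin{proof}
By Lemma~\ref{lem:escape} and compactness of $\{\theta=-C\}$, a backward orbit starting in $\{\theta\ge-C\}$ returns to that set after a time that is at least $1$ and uniformly bounded. So it stays in $\{\theta\ge-C'\}$ for a uniform $C'$. Equivalently, a forward orbit that drops below $-C'$ stays below $-C$ from then on. By compactness of $\{\theta=C\}$, every forward orbit starting in $\{\theta\le C\}$ drops below $-C'$ in bounded time. The other inequality is symmetric.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
That (1) implies (2) is Theorem~\ref{th:lmt}, since slices of a blowup project to slices with the same ends. Assume (2).

\emph{A cross section.} Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ below $-1$ and to $1$ above $1$, and strictly increasing in between. Put
\[
\tau(\xi)=\int_0^\infty\chi(\theta(\Phi^t\xi))\,dt-\int_{-\infty}^0\bigl(1-\chi(\theta(\Phi^t\xi))\bigr)\,dt.
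\]
By Lemma~\ref{lem:uniform} and its proof, $\tau$ is continuous and tends to $\pm\infty$ with $\theta$. It is strictly increasing on fibers, because every orbit crosses $\{\theta=0\}$. Also $\tau(\Phi^t\xi)=\tau(\xi)-t$.

\emph{Smoothing.} Let $V$ be the continuous vector field generating $\phi^\sharp$. A continuous function with continuous derivative along $V$ can be approximated by smooth functions, together with that derivative \cite{Wil}. Cover $\{|\tau|\le1\}$ by finitely many product charts $W_i\times I_i$, each containing the whole of this set over $W_i$, and fix a subordinate partition of unity on $M$. Subdivide each $I_i$ finely, approximate $\tau(\cdot,\lambda)$ at the division points, interpolate linearly in $\lambda$, and patch. If the approximations are close enough, we obtain a function $\tau'$ near $\tau$ that is strictly increasing in $\lambda$, is smooth in $y$ with derivatives continuous in $(y,\lambda)$, and has $V\tau'<0$.

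The zero set of $\tau'$ meets each fiber of $Y$ and each orbit of $\Phi$ exactly once. So it is the graph of an equivariant map $h\colon\wt M\to\LL$, and $(\Theta^\sharp,h)\colon\wt M\to\mathcal N$ is a homeomorphism. The surfaces $\lambda'=h^{-1}(\lambda)$ are smooth and positively transverse to $\phi^\sharp$. Each projects homeomorphically onto the connected set $\Omega^\sharp_\lambda$. They descend to a foliation $\FF'$ of $M$ with leaf space $\LL$, which is taut because $\phi^\sharp$ is transitive.

\emph{Comparing $\FF'$ with $\FF$.} Apply Theorem~\ref{th:lmt} to $\FF'$. The frontier components of $\Omega^\sharp_\lambda$ are the boundaries of the blown-up caps, so $\pi_{\lambda'}$ and $m_\lambda$ have the same gaps. Hence there are orientation-preserving homeomorphisms $\iota_\lambda\colon\partial\lambda\to\partial\lambda'$ with $\iota_\lambda\circ m_\lambda=\pi_{\lambda'}$. They are equivariant and continuous in $\lambda$, because both families of monotone maps are.

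The Douady--Earle extension \cite{DE} of an orientation-preserving circle homeomorphism is a homeomorphism of the disk. It is natural under hyperbolic isometries and depends continuously on the boundary map. Extending each $\iota_\lambda$ therefore gives an equivariant continuous bijection of $\wt M$ taking each $\lambda$ to $\lambda'$. It descends to a homeomorphism of $M$ that carries $\FF$ to $\FF'$ and is homotopic to the identity. By \cite{GMT}, it is isotopic to the identity. By construction it identifies $m_\lambda$ with $\pi_{\lambda'}$.
\end{proof}

\section{Foliations with a compact leaf}\label{sec:compact}

We now drop the assumption on gaps. Theorem~\ref{th:compact} will follow from the next statement.

\begin{proposition}\label{prop:auto}
Suppose that some $p\in\orb$ and some leaf $\mu$ satisfy $p^-\in U^-_\mu$ and $p^+\in U^+_\mu$. Then every gap of every $m_\lambda$ is spanned by a finite chain.
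\end{proposition}

Assume this hypothesis. For each leaf define open sets
\[
A^\circ_\lambda=\{p:p^+\in U^-_\lambda\},\quad B^\circ_\lambda=\{p:p^-\in U_\lambda^+\},\quad \Omega^\circ_\lambda=\{p:p^\pm\in U^\pm_\lambda\}.
\]
Call a plain point, and its two leaves, \emph{generic} if it lies in some $\Omega^\circ_\mu$. By transitivity, generic points are dense.

\subsection{Orbits cross leaves in one direction}

\begin{lemma}\label{lem:generic}
Let $p$ be generic and let $\lambda$ be a leaf.
\begin{enumerate}[label=(\roman*)]
\item If $s(p)$ separates $C_\lambda$ then $p^+\in U^+_\lambda$. If $u(p)$ separates $C_\lambda$ then $p^-\in U_\lambda^-$.
\item The point $p$ is not in $A^\circ_\lambda\cap B^\circ_\lambda$.
\item The set of leaves $\mu$ with $p\in\Omega^\circ_\mu$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a forward element, and let $\nu$ be a central leaf (Proposition~\ref{prop:orient}). The cores $g^nC_\nu$ accumulate on both ends of $s(p)$, and the cores $g^{-n}C_\nu$ on both ends of $u(p)$. So $g^{-n}\nu$ and $g^n\nu$ are comparable for large $n$. They contain points near $p^-$ and $p^+$ respectively. Hence $g^{-n}\nu<\mu<g^n\nu$ for large $n$ whenever $p\in\Omega^\circ_\mu$. If $p$ were in $A^\circ_\lambda\cap B^\circ_\lambda$, we would get the opposite order. This proves (ii).

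From $g^{-n}\mu<\nu<g^n\mu$ we get $p\in\Omega^\circ_\nu$. The same then holds for every leaf between $g^{-n}\nu$ and $g^n\nu$, which proves (iii).

If $s(p)$ separates $C_\lambda$, then $g^n\nu$ is comparable to $\lambda$ for large $n$. Since $p^-\in U_\nu^-$, a given point of $\lambda$ is eventually on the negative side of $g^n\nu$. So $\lambda<g^n\nu$ and $p^+\in U^+_{g^n\nu}\subset U^+_\lambda$. The other half of (i) is symmetric.
\end{proof}

By (i), a generic leaf with an end in $C_\lambda$ must span a gap by itself, and such leaves are locally finite. So the open sets $A^\circ_\lambda$, $B_\lambda^\circ$, $\Omega^\circ_\lambda$ have dense union. By (ii) they are disjoint.

\begin{lemma}\label{lem:vertices}
If $t\in\bo$ is a limit of points of $\Omega^\circ_\lambda$, then $e(t)=e_\lambda(m_\lambda(t))$.
\end{lemma}

\begin{proof}
This is clear for $t\in C_\lambda$. For a gap $X$, let $c_X$ be the arc joining its endpoints in their tree. It is embedded in $\ol\orb$. Pushing $X$ slightly outside the disk turns the loop $X-c_X$ into a Jordan curve. So its winding number $w_X$ takes only the values $0$ and $1$, and it equals $1$ near each point of $X\ss c_X$.

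Let $p\in\Omega^\circ_\lambda$. For all but finitely many gaps $X$, the loop $e(\ol X)$ lies in a disk missing $p^\pm$. Take any finite set of gaps containing the exceptions, and form a loop $\gamma$ in $\Sigma$ from $\bo$ by replacing each of these gaps $X$ with $c_X$. Then $E\circ\gamma$ is homotopic to $e_\lambda$ in the complement of $p^\pm$. By \eqref{eq:wind}, the projection of $\gamma$ to $\ol\orb$ winds once about $p$. That is, $1-\sum w_X(p)=1$. So $w_X(p)=0$ for every gap $X$, and a limit point of $\Omega^\circ_\lambda$ in $X$ must lie on $c_X$.
\end{proof}

\subsection{Holes are half-planes}

A \emph{hole} of $\lambda$ is a component $W$ of the complement in $\orb$ of the closure of $\Omega^\circ_\lambda$. The set $A^\circ_\lambda$ is a union of stable leaves and $B^\circ_\lambda$ is a union of unstable leaves, so no rectangle meets both. Hence one of them is dense in $W$. We state everything for the case of $A^\circ_\lambda$.

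Then $W$ is a component of the interior of the closure of $A^\circ_\lambda$. So its frontier is a disjoint union of stable slices $\ell_i$. They cut off half-planes $K_i$ disjoint from $W$, with arcs $I_i$. By Lemma~\ref{lem:generic}(i), no generic stable leaf meeting $W$ separates $C_\lambda$.

\begin{lemma}\label{lem:holes}
Each $I_i$ meets $C_\lambda$. Any two of the $\ell_i$ are joined by a finite sequence of stable leaves, each nonseparated from the next; in particular they lie in one tree and are finite in number. Finally, $C_\lambda\subset\bigcup_i\ol I_i$.
\end{lemma}

\begin{proof}
Suppose that $I_i$ lies in a gap. By Lemma~\ref{lem:vertices}, all limit points of $\Omega^\circ_\lambda$ in $\ol I_i$ lie in one tree $T$. So $T$ contains $\ell_i$ and all frontier slices of holes inside $K_i$. The set $\Omega_\lambda^\circ$ meets $K_i$. The component of $K_i\ss T$ containing such a point misses every hole, so it accumulates on $\bo$ only in $T$. Its whole boundary then lies in $T$, which is impossible for a tree.

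It follows that no generic stable leaf separates two of the $\ell_i$. So the path between them in the stable leaf space contains no interval, and consists of finitely many jumps between nonseparated leaves. Nonseparated stable leaves have the same forward endpoint.

Suppose that $C_\lambda\not\subset\bigcup_i\ol I_i$. Choose a two-sided limit point $t$ of $C_\lambda$ outside this union that is not an end of a singular or branching leaf. If $t$ is an end of a stable leaf, then by \ref{P3} nearby generic stable leaves separate $C_\lambda$. If not, then by \ref{P2} there are nested stable leaves shrinking to $t$. As trees are finite, generic leaves lie between them, and these separate $C_\lambda$. In both cases the generic leaves meet $W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:halfplane}
Every hole is the interior of a half-plane whose arc misses $C_\lambda$.
\end{lemma}

\begin{proof}
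By Lemma~\ref{lem:holes}, it suffices to show that there is only one $\ell_i$. Suppose there are more, and let $T(\zeta)$ be their tree. It contains a branching leaf, so $\zeta$ is the attracting fixed point of some $g\in G$. After passing to a power, $g$ fixes $e^{-1}(\zeta)$ pointwise, and so it preserves $W$.

We begin with an observation. Consider an arc from $K_1$ to another $K_j$ that lies in a tree $T(\zeta')$ with $\zeta'\ne\zeta$. It passes between two consecutive leaves in a shortest sequence of nonseparated leaves from $\ell_1$ to $\ell_j$, and it crosses these two along unstable leaves. A stable leaf close to the nonseparated pair joins these unstable leaves by a nonsingular segment. So $\zeta'$ is folded. Moreover, the arc does not consist of leaves of one foliation only, because the two unstable leaves are separated by plain unstable leaves.

Let $\eta$ be the image under $m_\lambda$ of an end of $\ell_1$, and let $a,b$ be the endpoints of $m_\lambda^{-1}(\eta)$, possibly equal. By Lemma~\ref{lem:vertices}, $e(a)=e(b)=\zeta$. By Lemma~\ref{lem:holes}, the core accumulates on one of them, say $a$, from within $I_1$, and on $b$ from within some other $I_j$. Let $Q_a\subset\ol I_1$ and $Q_b\subset\ol I_j$ be the closed arcs from $a$ and $b$ to the next fixed points of $g$. Their other endpoints lie over the repelling point of $g$. So each contains only one point of $e^{-1}(\zeta)$.

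Take a geodesic ray in $\lambda$ toward $\eta$. It converges to $\zeta$, and along it $\omega_y(Q_a)$ and $\omega_y(Q_b)$ tend to $\frac12$. Choose tails $r_n$ of this ray that leave every compact set, but so slowly that the initial points of $g^{-n}r_n$ converge to the repelling point of $g$. The sets $g^{-n}r_n$ subconverge to a nondegenerate continuum in $\wt M\cup\sph$. By Lemma~\ref{lem:conc}, each ideal point of this continuum has a tree meeting both $Q_a$ and $Q_b$. By the observation and Lemma~\ref{lem:folded}, there are only countably many such points. So the continuum contains a point of $\wt M$. The leaf $\nu$ through this point is a limit of leaves $g^{-n}\lambda$, and $C_\nu$ lies in $Q_a\cup Q_b$ and meets the interiors of both arcs.

By Lemma~\ref{lem:generic}(iii), $W$ misses $\Omega^\circ_\nu$, so it lies in a hole $W'$ of $\nu$. Apply Lemma~\ref{lem:holes} to $W'$. It has a complementary half-plane $K'\subset K_1$ and another one in $K_j$, and their boundaries are joined within one tree by leaves of a single foliation. By the observation, this tree is $T(\zeta)$. The arc of $K'$ meets $C_\nu$, and Lemma~\ref{lem:vertices} applies to its two endpoints. So the closure of this part of $C_\nu$ has two distinct extreme points, both mapped to $\zeta$ by $e$. Both lie in $Q_a$, a contradiction.
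\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
Let $X$ be a gap of $m_\lambda$. By Lemma~\ref{lem:vertices}, only finitely many points of $X$ are limits of $\Omega^\circ_\lambda$. Each of the remaining subarcs lies in the arc of one hole. By Lemma~\ref{lem:halfplane}, the arcs of these holes are contained in $X$. Their boundary slices form a finite chain spanning $X$.
\end{proof}

\subsection{Compact leaves}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
One direction is Theorem~\ref{th:lmt}. For the other, suppose that $\bo$ is a universal circle for $\FF$, and let $S$ be a compact leaf. By Theorem~\ref{th:main}, it suffices to show that all gaps are spanned by finite chains.

If the lifts of $S$ have limit set $\sph$, then $U^\pm_\lambda=\emptyset$ for every leaf $\lambda$. By \ref{P4} there are then no gaps at all. Otherwise $S$ is quasi-Fuchsian, by work of Thurston and Bonahon \cite{Bon}.

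The maps $m_\lambda$ identify the Euler class of $T\FF$ with that of the flat bundle with fiber $\bo$. The latter is the Euler class of the normal bundle of $\phi$, because $\Theta$ is a section of the associated bundle with fiber $\ol\orb$. Let $\gamma_i$ be the singular orbits, with $n_i\geq3$ stable prongs. Computing with the stable line field gives
\[
0>\chi(S)=\sum_i\Bigl(1-\frac{n_i}2\Bigr)\,\gamma_i\cdot S .
\]
So some $\gamma_i$ has positive intersection number with $S$. The corresponding element of $G$ acts hyperbolically on the tree dual to the lifts of $S$, and its axis crosses some lift $\mu$ positively. In each direction, the lifted orbit $p$ is eventually separated from $\mu$ by arbitrarily many lifts of $S$. Since $\mu$ is quasiconvex, $p^\pm\in U^\pm_\mu$. Proposition~\ref{prop:auto} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
A finite depth foliation has a compact leaf, and every pseudo-Anosov flow almost transverse to it is quasigeodesic \cite{FM}. Apply Theorem~\ref{th:compact}.
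\end{proof}

\end{document}
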